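\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\Dbqc}{D^b_{\operatorname{qc}}}
\newcommand{\Dbcoh}{D^b_{\operatorname{coh}}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\fm}{fm}
\newcommand{\SP}[1]{\cite[#1]{Stacks}}

\title{Openness of Fourier--Mukai loci via transposition}
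\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guisado Villalgordo and Lank proved that, for a bounded pseudocoherent kernel between proper flat families of Noetherian algebraic spaces, the fiberwise equivalence locus is open and compatible with base change.
We give a short proof.
It rests on the fact that an integral transform is an equivalence exactly when it and its transpose are fully faithful and preserve perfect complexes.
Grothendieck duality, the calculus of mates, and weak approximability are not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
\label{sec:motivation}

An integral transform between two families restricts to a functor on every fiber.
Guisado Villalgordo and Lank recently showed that these functors are equivalences along an open subset of the base, even for singular fibers and nonperfect kernels \cite{GL}.
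This note gives a short and self-contained proof of their theorem.

Throughout, algebraic spaces are quasi-compact and quasi-separated, and pullbacks, pushforwards, and tensor products are derived.
Given flat morphisms $f_i\colon Y_i\to S$ for $i=1,2$, write $p_i\colon Z\to Y_i$ for the projections of $Z:=Y_1\times_S Y_2$.
A kernel $K\in\Dqc(Z)$ defines an \textbf{integral transform} $\Phi$ and its \textbf{transpose} $\Psi$:
\begin{align*}
\Phi&\colon\Dqc(Y_1)\to\Dqc(Y_2), & \Phi(E)&:=p_{2\ast}(K\otimes p_1^\ast E),\\
\Psi&\colon\Dqc(Y_2)\to\Dqc(Y_1), & \Psi(E)&:=p_{1\ast}(K\otimes p_2^\ast E).
\end{align*}
For a morphism $T\to S$, a subscript $T$ denotes base change.
In particular, $\Phi_T$ and $\Psi_T$ are the functors with kernel $K_T$.
When $T$ is the spectrum of a field, $\Phi_T$ is called a \textbf{fiber} of $\Phi$.

A point of $|S|$ belongs to $\FM(K)$ (resp.\ $\fm(K)$) if it has a representative $\Spec(k)\to S$ over which the fiber is an equivalence (resp.\ fully faithful).
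The kernel is \textbf{relatively perfect over $Y_i$} if $K\otimes p_i^\ast A\in\Dbqc(Z)$ whenever $A\in\Dbqc(Y_i)$.
These are the definitions of \cite{GL}.

\begin{theorem}
\label{thm:main}
Suppose $S$ is Noetherian, each $f_i$ is proper and flat, and $K\in\Dbcoh(Z)$.
\begin{enumerate}
\item \label{main1} The subset $\FM(K)\subseteq|S|$ is open.
\item \label{main2} For every morphism $t\colon T\to S$, one has $\FM(K_T)=t^{-1}(\FM(K))$.
\item \label{main3} If $K$ is relatively perfect over $Y_2$, then both assertions also hold for $\fm(K)$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{GL}, where $T$ is Noetherian and \eqref{main3} assumes relative perfectness over both factors.
The proof also shows that, in each case, the choice of representative is irrelevant.

\subsection{Background and relation to earlier work}

For smooth projective varieties, the stability of Fourier--Mukai equivalences under field extension is due to Orlov \cite[Lemma 2.12]{Orlov}.
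Fiberwise criteria for singular families appear in \cite{HLS}, and were completed and extended in \cite{GLMP}.
Hall--Priver obtain openness of full faithfulness for perfect kernels on a class of stacks \cite[Corollary 5.9]{HP}; see also \cite{GLstacks}.
Cheng--Olander study descent for transforms with relatively perfect kernels, and prove base change for their right adjoints \cite{CO}.

To our knowledge, \cite{GL} contains the only earlier proof in the present generality.
It develops relative perfectness for algebraic spaces and describes the adjoints of $\Phi$ by Grothendieck duality.
It then proves base change for the dual kernels, and transports units and counits by the calculus of mates.
Finally, it uses weak approximability \cite{CHNS} to see that the kernel of an equivalence is relatively perfect over both factors \cite[Remarks 2.6 and 2.7]{GL}.

\subsection{Transposition}

We replace the adjoints of $\Phi$ by its transpose.
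The transpose has the same kernel, so no dual kernel has to be constructed or base changed.
Call $\Phi$ a \textbf{perfect embedding} if it is fully faithful and sends perfect complexes to perfect complexes.

\begin{theorem}
\label{thm:transpose}
For any $K\in\Dqc(Z)$, the functor $\Phi$ is an equivalence if, and only if, $\Phi$ and $\Psi$ are both perfect embeddings.
\end{theorem}

This statement is formal, and needs no properness or coherence.
It leaves a single property to be studied in families.

\begin{theorem}
\label{thm:embedding}
Under the hypotheses of Theorem~\ref{thm:main}, there is an open subspace $V_1\subseteq S$ such that an affine morphism $T\to S$ factors through $V_1$ if, and only if, $\Phi_T$ is a perfect embedding.
\end{theorem}

Exchanging the factors gives an open subspace $V_2$ for $\Psi$, and then $\FM(K)=|V_1|\cap|V_2|$.
Since Theorem~\ref{thm:embedding} applies to all field-valued points at once, base change needs no separate ascent or descent argument.

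\subsection{Methodology and related approaches}

Everything is controlled by one morphism,
\[
\delta_G\colon G^\vee\to\Psi(\Phi(G)^\vee),
\]
where $G$ is a compact generator with $\Phi(G)$ perfect and $(-)^\vee$ is the ordinary dual of a perfect complex.
It is invertible exactly when $\Phi$ is fully faithful, and it commutes with base change.
The space $V_1$ is the locus over which $\Phi(G)$ is perfect and $\cone(\delta_G)$ vanishes.

The plan of first restricting to a perfect locus, and then removing the support of a cone attached to a generator, is taken from \cite[\S 12]{GL}.
Theorem~\ref{thm:transpose} is a geometric form of the left-right symmetric characterization of two-sided tilting complexes in the Morita theory of Rickard and Keller \cite{Rickard,Keller98}.
For smooth projective varieties, it is well known that the transpose of an equivalence is an equivalence \cite{Huybrechts}.
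In enhanced language, transposition comes from the self-duality of $\Dqc$ \cite{BFN}.
See also \cite[\S 2]{EL} for base change of equivalences given by dg bimodules.
The contribution here is to apply this symmetry to the openness problem, and to do so without enhancements.
No result from these works is used in the proofs.

\subsection{Organization}

Section~\ref{sec:prelim} collects standard material.
Section~\ref{sec:transposition} constructs $\delta$ and proves Theorem~\ref{thm:transpose}.
Section~\ref{sec:loci} proves Theorems~\ref{thm:embedding} and~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Algebraic spaces}

Derived categories are formed on small \'etale sites.
We use the following foundational facts, where $f\colon Y\to X$ is a morphism of algebraic spaces.

\begin{enumerate}[label=(F\arabic*),ref=F\arabic*]
\item \label{F1}
The compact objects of $\Dqc(X)$ are the perfect complexes.
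There is a \textbf{compact generator}, i.e.\ a perfect $G$ such that $E\cong0$ whenever $\Hom(G,E[n])=0$ for all $n$.
The smallest thick (resp.\ localizing) subcategory containing any such $G$ is $\Perf(X)$ (resp.\ $\Dqc(X)$).
See \SP{Tags 09M8, 09IY, 09SR, 09SN}, which extend \cite{BV}.

\item \label{F2}
Pullback is symmetric monoidal, is compatible with composition, and preserves perfect complexes.
Perfect complexes are dualizable, and $(-)^\vee$ is an anti-equivalence of $\Perf(X)$.
See \SP{Tags 07A4, 0D6D, 08H6, 08JJ, 0FPU}.
We identify $f^\ast(P^\vee)$ with $(f^\ast P)^\vee$.
Tensoring with a perfect complex preserves $\Dbqc(X)$, and also $\Dbcoh(X)$ if $X$ is Noetherian.

\item \label{F3}
The right adjoint $f_\ast$ of $f^\ast$ preserves $\Dqc$, $\Dbqc$, and coproducts, and satisfies the projection formula.
If $f$ is proper and $X$ is Noetherian, it preserves $\Dbcoh$.
See \SP{Tags 08FA, 08FB, 08IN, 08GK}.

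\item \label{F4}
If $f$ is affine and $E\in\Dqc(Y)$, then $\mathcal H^i(f_\ast E)=0$ if, and only if, $\mathcal H^i(E)=0$.
By adjunction, $f^\ast$ then sends compact generators to compact generators.
Every morphism from the spectrum of a field to $X$ is affine.
See \SP{Tags 073H, 0E4R, 09TF}.

\item \label{F5}
Suppose $f$ is flat and $g\colon X'\to X$ is arbitrary.
Let $f'$ and $g'$ be their base changes, and let $E\in\Dqc(Y)$.
The base change morphism $g^\ast f_\ast E\to f'_\ast g'^\ast E$ is defined as the adjunct of
\[
f'^\ast g^\ast f_\ast E\cong g'^\ast f^\ast f_\ast E\xrightarrow{g'^\ast(\mathrm{counit})}g'^\ast E,
\]
and it is an isomorphism.
See \SP{Tags 07A7, 08IR}.
\end{enumerate}

In particular, $\Phi$ and $\Psi$ are exact and preserve coproducts.

\subsection{Generation}

The next lemma is the usual d\'evissage; compare \cite[\S 4.2]{Keller94}.

\begin{lemma}
\label{lem:devissage}
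Let $G$ be a compact generator of $\Dqc(Y_1)$.
Suppose $\Phi(G)$ is perfect and $\Hom(G,P)\to\Hom(\Phi(G),\Phi(P))$ is bijective for every perfect $P$.
Then $\Phi$ is a perfect embedding.
\end{lemma}

\begin{proof}
We apply \eqref{F1} three times.
The objects with perfect image form a thick subcategory containing $G$, so $\Phi$ preserves perfect complexes.
Next, consider the objects $E$ such that $\Phi$ is bijective on $\Hom(G,E[n])$ for all $n$.
As $G$ and $\Phi(G)$ are compact, they form a localizing subcategory.
It contains $G$, so it is $\Dqc(Y_1)$.
Finally, the objects $A$ such that $\Phi$ is bijective on $\Hom(A,E)$ for all $E$ form a localizing subcategory, which we have just seen contains $G$.
\end{proof}

\subsection{Perfect and vanishing loci}

The following two lemmas are also well known.

\begin{lemma}
\label{lem:point}
Let $Y$ be Noetherian, $M\in\Dbcoh(Y)$, and $y\colon\Spec(k)\to Y$ a morphism from a field.
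If $y^\ast M$ is bounded (resp.\ zero), then $M$ is perfect (resp.\ zero) on an open neighborhood of the image of $y$.
\end{lemma}

\begin{proof}
The hypothesis is insensitive to field extensions, the conclusion is \'etale local, and \'etale morphisms are open.
So we may assume $Y=\Spec(R)$ and $k=\kappa(\mathfrak p)$ for a prime $\mathfrak p$.
Represent $M$ by a bounded above complex $F$ of finite free modules.

Suppose $F\otimes k$ has bounded cohomology.
Choose $n$ such that $F$ and $F\otimes k$ are exact in all degrees below $n$.
Set $N:=\operatorname{coker}(F^{n-1}\to F^n)$.
Then $\cdots\to F^{n-1}\to F^n$ resolves $N$, and so $\operatorname{Tor}_1^R(N,k)=H^{n-1}(F\otimes k)=0$.
Hence, $N$ is free at $\mathfrak p$, and therefore near $\mathfrak p$.
As $M$ is represented by $N\to F^{n+1}\to\cdots$, it is perfect near $\mathfrak p$.

Suppose $F\otimes k$ is acyclic.
Nakayama's lemma, applied to the top cohomology of $M_{\mathfrak p}$, gives $M_{\mathfrak p}\cong0$.
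The module $\bigoplus_iH^i(M)$ is finitely generated, so it vanishes near $\mathfrak p$.
\end{proof}

\begin{lemma}
\label{lem:locus}
Let $f\colon Y\to S$ be a proper morphism of Noetherian algebraic spaces and $M\in\Dbcoh(Y)$.
There is an open subspace $U\subseteq S$ such that a morphism $t\colon T\to S$ factors through $U$ if, and only if, $M_T$ is perfect (resp.\ zero).
\end{lemma}

\begin{proof}
Let $W\subseteq Y$ be the largest open subspace on which $M$ is perfect (resp.\ zero).
Define $U$ as the complement of the closed set $f(|Y|\setminus|W|)$.
If $t$ factors through $U$, then $Y_T\to Y$ factors through $W$, and so $M_T$ is perfect (resp.\ zero).

Conversely, suppose $M_T$ is perfect (resp.\ zero).
Lemma~\ref{lem:point}, applied to the field-valued points of $Y_T$, shows that the image of $|Y_T|\to|Y|$ lies in $|W|$.
This image is $f^{-1}(t(|T|))$ \SP{Tag 03H4}.
Thus, $t(|T|)\subseteq|U|$.
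\end{proof}

\section{Transposition}
\label{sec:transposition}

In this section, the notation is that of \S\ref{sec:motivation}, and $K\in\Dqc(Z)$ is arbitrary.

\subsection{The comparison morphism}

For $P\in\Perf(Y_1)$ and $Q\in\Perf(Y_2)$, there are bijections
\begin{equation}
\label{eq:dagger}
\begin{aligned}
\Hom(Q,\Phi(P))
&\cong\Hom(p_2^\ast Q,\,K\otimes p_1^\ast P) &&\text{(adjunction)}\\
&\cong\Hom(p_1^\ast P^\vee,\,K\otimes p_2^\ast Q^\vee) &&\text{(dualizability)}\\
&\cong\Hom(P^\vee,\Psi(Q^\vee)) &&\text{(adjunction)}.
\end{aligned}
\end{equation}
To spell out the middle one, set $A:=p_1^\ast P$ and $B:=p_2^\ast Q$.
Both groups are identified with $\Hom(A^\vee\otimes B,K)$, and $v\colon B\to K\otimes A$ corresponds to
\begin{equation}
\label{eq:middle}
A^\vee\xrightarrow{1\otimes\mathrm{coev}}A^\vee\otimes B\otimes B^\vee
\xrightarrow{1\otimes v\otimes1}A^\vee\otimes K\otimes A\otimes B^\vee
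\xrightarrow{\mathrm{ev}}K\otimes B^\vee.
\end{equation}
Write $u\mapsto u^\dagger$ for the composite \eqref{eq:dagger}.
Each step is natural in $P$ and $Q$.
That is, for morphisms $a\colon P\to P'$ and $b\colon Q'\to Q$ of perfect complexes,
\begin{equation}
\label{eq:natural}
(\Phi(a)\circ u\circ b)^\dagger=\Psi(b^\vee)\circ u^\dagger\circ a^\vee.
\end{equation}

\begin{definition}
If $P$ and $\Phi(P)$ are perfect, take $Q=\Phi(P)$ and set
\[
\delta_P:=(1_{\Phi(P)})^\dagger\colon P^\vee\to\Psi(\Phi(P)^\vee).
\]
\end{definition}

\subsection{Full faithfulness and equivalences}

\begin{proposition}
\label{prop:criterion}
Let $G$ be a compact generator of $\Dqc(Y_1)$.
Then $\Phi$ is a perfect embedding if, and only if, $\Phi(G)$ is perfect and $\delta_G$ is an isomorphism.
In this case, $\delta_P$ is an isomorphism for every perfect $P$.
\end{proposition}

\begin{proof}
Suppose $P$, $\Phi(P)$, and $P'$ are perfect.
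By \eqref{eq:natural}, we have $\Phi(a)^\dagger=\delta_P\circ a^\vee$ for all $a\colon P\to P'$.
Since $(-)^\dagger$ and $(-)^\vee$ are bijections, $\Phi$ is bijective on $\Hom(P,P')$ if, and only if, $\Hom(P'^\vee,\delta_P)$ is bijective.
As $P'$ varies, $P'^\vee$ runs through all perfect complexes, and these detect isomorphisms by \eqref{F1}.
Hence, $\delta_P$ is an isomorphism if, and only if, $\Phi$ is bijective on $\Hom(P,P')$ for all perfect $P'$.
Both claims now follow from Lemma~\ref{lem:devissage}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transpose}]
Suppose $\Phi$ and $\Psi$ are perfect embeddings.
Proposition~\ref{prop:criterion}, with the factors exchanged, gives $Q^\vee\cong\Phi(\Psi(Q)^\vee)$ for every $Q\in\Perf(Y_2)$.
Thus, the essential image of $\Phi$ contains $\Perf(Y_2)$.
It is a localizing subcategory because $\Phi$ is fully faithful, exact, and preserves coproducts.
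By \eqref{F1}, it is all of $\Dqc(Y_2)$.

Conversely, suppose $\Phi$ is an equivalence.
It restricts to an equivalence $\Perf(Y_1)\to\Perf(Y_2)$ on compact objects.
So it is a perfect embedding, and every $\delta_P$ is an isomorphism by Proposition~\ref{prop:criterion}.
For a morphism $a\colon P\to P'$ of perfect complexes, applying \eqref{eq:natural} to $\Phi(a)\circ1=1\circ\Phi(a)$ yields
\[
\delta_P\circ a^\vee=\Psi(\Phi(a)^\vee)\circ\delta_{P'}.
\]
Hence, $\delta$ is an isomorphism of functors $(-)^\vee\cong\Psi\circ(-)^\vee\circ\Phi$ on $\Perf(Y_1)$.
Here $\Phi$ and the two duals are equivalences or anti-equivalences between categories of perfect complexes.
It follows that $\Psi$ restricts to an equivalence $\Perf(Y_2)\to\Perf(Y_1)$.
By Lemma~\ref{lem:devissage}, with the factors exchanged, $\Psi$ is a perfect embedding.
\end{proof}

\subsection{Base change}

Let $T\to S$ be any morphism.
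As the projections $p_i$ are flat, \eqref{F5} and \eqref{F2} give isomorphisms
\begin{equation}
\label{eq:bc}
\alpha\colon\Phi(E)_T\xrightarrow{\ \cong\ }\Phi_T(E_T),
\qquad
\beta\colon\Psi(E')_T\xrightarrow{\ \cong\ }\Psi_T(E'_T)
\end{equation}
for all $E\in\Dqc(Y_1)$ and $E'\in\Dqc(Y_2)$.

\begin{lemma}
\label{lem:bc}
If $P$ and $\Phi(P)$ are perfect, then $\cone(\delta_{P_T})\cong\cone(\delta_P)_T$, where $\delta_{P_T}$ is formed with the kernel $K_T$.
\end{lemma}

\begin{proof}
Let $Q$ be perfect and $u\colon Q\to\Phi(P)$ a morphism.
Denote by $v$ and $w$ the adjuncts on $Z$ of $u$ and $u^\dagger$, so that $w$ is the composite \eqref{eq:middle}.
We have $v=\mathrm{counit}\circ p_2^\ast(u)$, and by \eqref{F5} the adjunct of $\alpha$ is the pullback of this counit to $Z_T$.
Hence, the adjunct of $\alpha\circ u_T$ is $v_T$.
For the same reason, the adjunct of $\beta\circ(u^\dagger)_T$ is $w_T$.
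Pullback is symmetric monoidal, so it preserves evaluations and coevaluations.
Therefore, \eqref{eq:middle} applied to $v_T$ gives $w_T$.
This proves
\[
(\alpha\circ u_T)^\dagger=\beta\circ(u^\dagger)_T.
\]
Now take $Q=\Phi(P)$ and $u=1$.
By \eqref{eq:natural}, the identity becomes
\[
\Psi_T(\alpha^\vee)\circ\delta_{P_T}=\beta\circ(\delta_P)_T.
\]
As $\alpha$ and $\beta$ are isomorphisms, $\delta_{P_T}$ and $(\delta_P)_T$ have isomorphic cones.
\end{proof}

\section{Openness of loci}
\label{sec:loci}

\begin{setup}
\label{setup}
Assume $S$ is Noetherian, each $f_i$ is proper and flat, and $K\in\Dbcoh(Z)$.
Fix a compact generator $G$ of $\Dqc(Y_1)$.
By \eqref{F2} and \eqref{F3}, the functors $\Phi$ and $\Psi$ send perfect complexes into $\Dbcoh$.
The same is true over any open subspace of $S$.
\end{setup}

\subsection{Perfect embeddings}

\begin{proof}[Proof of Theorem~\ref{thm:embedding}]
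Apply the perfect case of Lemma~\ref{lem:locus} to $\Phi(G)\in\Dbcoh(Y_2)$, and call the resulting open subspace $U\subseteq S$.
Then $\Phi_U(G_U)\cong\Phi(G)_U$ is perfect, so $\delta_{G_U}$ is defined.
Its source is perfect, and its target is the image of a perfect complex under $\Psi_U$.
Hence, $C:=\cone(\delta_{G_U})$ lies in $\Dbcoh(Y_1\times_SU)$.
Apply the vanishing case of Lemma~\ref{lem:locus} to $C$, and call the resulting open subspace $V_1\subseteq U$.

Let $t\colon T\to S$ be affine.
By \eqref{F4}, $G_T$ is a compact generator.
By Proposition~\ref{prop:criterion}, $\Phi_T$ is a perfect embedding if, and only if, $\Phi_T(G_T)$ is perfect and $\delta_{G_T}$ is an isomorphism.
By \eqref{eq:bc}, the first condition says that $t$ factors through $U$.
When it does, Lemma~\ref{lem:bc} for $T\to U$ gives $\cone(\delta_{G_T})\cong C_T$.
So the second condition says that $t$ factors through $V_1$.
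\end{proof}

\subsection{The Fourier--Mukai loci}

Relative perfectness enters only through the next lemma.

\begin{lemma}
\label{lem:relative}
In Setup~\ref{setup}, if $K$ is relatively perfect over $Y_2$, then $\Phi(G)$ is perfect.
\end{lemma}

\begin{proof}
Let $y\colon\Spec(k)\to Y_2$ be a morphism from a field.
Using the projection formula twice,
\[
y_\ast y^\ast\Phi(G)\cong\Phi(G)\otimes y_\ast k\cong p_{2\ast}\bigl(p_1^\ast G\otimes K\otimes p_2^\ast y_\ast k\bigr).
\]
The complex $K\otimes p_2^\ast y_\ast k$ is bounded by hypothesis.
Hence, so is the right-hand side, by \eqref{F2} and \eqref{F3}.
By \eqref{F4}, $y^\ast\Phi(G)$ is bounded.
As $y$ was arbitrary, Lemma~\ref{lem:point} shows that $\Phi(G)$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V_1$ and $V_2$ be the open subspaces that Theorem~\ref{thm:embedding} attaches to $\Phi$ and $\Psi$.
Set $V:=V_1\cap V_2$.
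Every morphism $s\colon\Spec(k)\to S$ from a field is affine by \eqref{F4}.
So Theorems~\ref{thm:transpose} and~\ref{thm:embedding} give
\begin{equation}
\label{eq:key}
\text{the fiber of $\Phi$ at $s$ is an equivalence}\iff\text{$s$ factors through $V$.}
\end{equation}
The right-hand side depends only on the point that $s$ represents.
Thus, $\FM(K)=|V|$, which proves \eqref{main1}.

Let $t\colon T\to S$ be a morphism, and let $r\colon\Spec(k)\to T$ represent a point $q\in|T|$.
The fiber of $\Phi_T$ at $r$ is the fiber of $\Phi$ at $t\circ r$.
By \eqref{eq:key}, it is an equivalence if, and only if, $t(q)\in|V|$.
This proves \eqref{main2}.

Lastly, suppose $K$ is relatively perfect over $Y_2$.
By Lemma~\ref{lem:relative} and \eqref{eq:bc}, every fiber of $\Phi$ sends a compact generator to a perfect complex.
By Lemma~\ref{lem:devissage}, a fiber is then fully faithful if, and only if, it is a perfect embedding.
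Hence, \eqref{eq:key} holds with `fully faithful' in place of `an equivalence' and $V_1$ in place of $V$.
The same two deductions give $\fm(K)=|V_1|$ and $\fm(K_T)=t^{-1}(|V_1|)$, which proves \eqref{main3}.
\end{proof}

The argument also yields a fiberwise criterion on $\Dqc$; compare \cite[Theorem 1.6]{GL}.

\begin{corollary}
In Setup~\ref{setup}, $\Phi$ is an equivalence if, and only if, $\FM(K)$ contains every closed point of $|S|$.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:transpose} and~\ref{thm:embedding}, applied to the identity of $S$, show that $\Phi$ is an equivalence if, and only if, $V=S$.
Every nonempty closed subset of $|S|$ contains a closed point \SP{Tags 03I7, 03K3, 005E}.
\end{proof}

We end with two examples that explain the role of the transpose.

\begin{example}
Take $Y_1=S$, $Y_2=\mathbb P^1_S$, and $K=\mathcal O$.
Then $\Phi$ is pullback and $\Psi$ is pushforward.
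We have $V_1=S$, whereas $V_2=\emptyset$ because every fiber of $\Psi$ annihilates $\mathcal O(-1)$.
So the condition on $\Psi$ in Theorem~\ref{thm:transpose} cannot be dropped.
\end{example}

\begin{example}
One might instead test essential surjectivity by asking whether $\Phi(G)$ generates on a fiber.
On its own, this is not an open condition.
For $Y_1=Y_2=S=\Spec(\mathbb Z)$, $G=\mathbb Z$, and $K=\mathbb Z/p$, it holds at the prime $p$ and nowhere else.
Passing to the transpose replaces it by a condition that is open.
\end{example}

\end{document}
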